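\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand\cA{\mathcal A}\newcommand\cH{\mathcal H}
\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}
\newcommand\cR{\mathcal R}\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}\newcommand\cT{\mathcal T}
\newcommand\cL{\mathcal L}\newcommand\cD{\mathcal D}
\newcommand\cU{\mathcal U}\newcommand\cN{\mathcal N}
\newcommand\eps{\epsilon}
\DeclareMathOperator\Ric{Ric}\DeclareMathOperator\tr{tr}
\DeclareMathOperator\vol{vol}\DeclareMathOperator\Div{div}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[The Dirichlet problem for supergravity]{The Dirichlet problem for
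eleven dimensional supergravity near Freund--Rubin solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riemannian supergravity equations on $X^7\times\mathbb S^4$,
where $X$ is any nondegenerate Poincar\'e--Einstein manifold. We classify, up
to diffeomorphism, the conormal solutions that are close to the Freund--Rubin
solution and approach it at a positive rate. They correspond bijectively to
small data on $\partial X$: an $SO(5)$ connection, fourteen functions, five
$3$-forms, and one further $3$-form in a Lagrangian subspace. This extends and
corrects a theorem of Zhu for metrics near the hyperbolic ball.
\end{abstract}
\maketitle

\section{Introduction}

The bosonic fields of eleven dimensional supergravity \cite{CJS} are a metric
$g$ and a $4$-form $F$. In Riemannian signature they satisfy
\begin{equation}\label{sugra}
\Ric(g)=\tfrac12F^2-\tfrac16|F|^2g,\qquad
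d*_gF+\tfrac12F\wedge F=0,\qquad dF=0,
\end{equation}
where $F^2(U,U')=\langle i_UF,i_{U'}F\rangle$. The AdS/CFT correspondence
presupposes that a solution near $\mathbb H^7\times\mathbb S^4$ is determined by
data at infinity. We identify these data and solve the resulting boundary
value problem.

On such a product the linearized system is an edge operator \cite{Maz1}. An
indicial root $s$ gives a model perturbation of length $x^{\Re s}$, where $x$
defines the boundary. The threshold for square integrability is $\Re s=3$, but
every root with $0<\Re s\le3$ is a possible source of free data.

For the Einstein equation the corresponding problem was solved by Graham and
Lee \cite{GL} near hyperbolic space and by Lee \cite{Lee} near any
nondegenerate metric. Matter fields, without a compact fibre, were added in
\cite{CDK}. For \eqref{sugra}, Kantor \cite{Kan} constructed one family of
solutions by varying the $4$-form (we rely on the account in \cite{Zhu}). The
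strongest statement we know is that of Zhu \cite{Zhu}. For Poincar\'e--Einstein
metrics near the hyperbolic ball, it asserts existence, and uniqueness in an
affine slice, of solutions attached to three pairs of roots on the line
$\Re s=3$. These are $3\pm6i$ and two scalar pairs $\theta_2^\pm,\theta_3^\pm$.

The two scalar pairs come from an incorrectly expanded determinant. They are
not indicial roots, and the corresponding solutions do not exist
(Remark~\ref{correction}). We keep the remaining family and go further in three
ways. We construct three more families, with roots $3-\sqrt7\pm3i$, $1$ and
$2$, and couple all four nonlinearly. We prove that there are no other nearby
decaying conormal solutions. And we allow any nondegenerate
Poincar\'e--Einstein manifold as base.

The linear spectrum is not new. In Lorentzian signature it is due to van
Nieuwenhuizen \cite{vN}, see also \cite{DFGHM}, and the complex $3$-form roots
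are listed in \cite{Zhu}. The base metric and the three additional families
match the bosonic fields of maximal gauged supergravity in dimension seven,
which is a consistent truncation of the eleven dimensional theory \cite{NVV}.
We do not use that truncation, or any result of \cite{Kan,Zhu}.

\subsection{The equations and their product solutions}
Let $Y=\mathbb S^4$ with the metric $\gamma=\frac14g_{\mathbb S^4}$, so that
$\Ric(\gamma)=12\gamma$. Let $(X^7,h)$ be oriented, with $\Ric(h)=-6h$. The
Freund--Rubin solution \cite{FR} on $M=X\times Y$ is
\[
t=h+\gamma,\qquad W=6\vol_Y .
\]
For $F=W+dA$ put
\[
\cR=\Ric(g)-\tfrac12F^2+\tfrac16|F|^2g,\qquad
Z=*_gF+W\wedge A+\tfrac12A\wedge dA .
\]
Then \eqref{sugra} reads $\cR=0$, $dZ=0$.

Operators without a subscript belong to $t$, and the subscripts $X,Y$ indicate
a factor. We identify vector fields with $1$-forms. We write $\delta$ for the
codifferential and for minus the divergence, $\delta^*\xi=\frac12\cL_\xi t$,
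and $\beta=\delta+\frac12d\tr$. The Lichnerowicz Laplacian is
$\Delta=\Delta_X+\Delta_Y$; on forms it is the nonnegative Hodge Laplacian. On
$3$-forms of $X$ we set $D=*_Xd_X$, so that $D^2=\delta_Xd_X$. The space $E_l$
of spherical harmonics of degree $l$ has eigenvalue $\lambda_l=4l(l+3)$, and
$\dim E_1=5$, $\dim E_2=14$.

\subsection{Edge metrics and conormal sections}
From now on $X$ is the interior of a compact connected manifold with boundary,
and $h$ is Poincar\'e--Einstein with smooth conformal infinity. By
\cite[Theorem A]{CDLS} we may assume that $h=x^{-2}(dx^2+\hat h_x)$ in a collar,
where $\hat h_x$ is a smooth function of $x$ and $x^6\log x$. Extend $x$ to $X$
with $|d\log x|_h\le1$. Orient $\partial X$ so that $dx\wedge\vol_{\hat h_0}$ is
positive, and let $\hat*$ be its Hodge star. Fix a cutoff $\chi(x)$ supported
in the collar and equal to $1$ near $x=0$.

Tensors are written in the edge coframe $dx/x,\,dy^i/x,\,dz^j$. Thus a $p$-form
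$T$ on $\partial X$ stands for $x^{-p}T$, and $x^sT$ has length comparable to
$x^{\Re s}$.

Choose vector fields $U_1,\dots,U_J$ spanning the fields tangent to
$\partial M$, each of which is either a smooth field on $\overline X$ or a
Killing field of $Y$. With $H^j$ the Sobolev space of $t$, define
\[
\cH^{j,n}_\nu=\{u:\ \cL_{U_{i_1}}\cdots\cL_{U_{i_p}}u\in x^{\nu-3}H^j
\text{ for }p\le n\},\qquad \cA^\nu=\bigcap_{j,n}\cH^{j,n}_\nu .
\]
The Fr\'echet space $\cA^\nu$ consists of the \emph{conormal} sections of weight
$\nu$. In the coordinates $(\log x,y,z)$, the space $\cH^{0,n}_0$ is the
ordinary $H^n$ of an eleven dimensional cylinder. So for $n\ge6$ the elements
of $\cH^{j,n}_\nu$ are $O(x^\nu)$, and
\begin{equation}\label{product}
\cH^{j,n}_\nu\cdot\cH^{j,n}_{\nu'}\subset\cH^{j,n}_{\nu+\nu'} .
\end{equation}
We write $u\equiv u'\bmod\cA^\nu$ if $\chi(u-u')\in\cA^\nu$.

\subsection{Poincar\'e--Einstein metrics}
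\begin{definition}\label{nondeg}
The metric $h$ is \emph{nondegenerate} if the following operators have no
$L^2$ kernel: $\Delta_X-8$ on functions, $\Delta_X$ on $1$-forms, and
$\Delta_X+12+\lambda_l$ on symmetric $2$-tensors for all $l\ge0$.
\end{definition}

Let $\lambda_*$ be the bottom of the spectrum on functions. Kato's inequality
gives $\nabla^*\nabla\ge\lambda_*$ on tensors. We have
$\Delta_X=\nabla^*\nabla-6$ on $1$-forms, and
$\Delta_X+12=\nabla^*\nabla-2\mathring R$ on symmetric tensors, where
$\mathring R$ is the action of the curvature. Hence $h$ is nondegenerate if
$\lambda_*>8$ and $\mathring R\le4$ on trace-free tensors. On $\mathbb H^7$ these
quantities are $9$ and $1$. So the Graham--Lee metrics near $\mathbb H^7$ are
nondegenerate, and so are all convex cocompact hyperbolic manifolds with
$\lambda_*>8$.

\subsection{Main theorem}
Fix any $\alpha\in(0,3-\sqrt7)$. Put $\eps=\alpha/8$, $\theta=3-\sqrt7+3i$, and
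\[
\Sigma=\{s=j+n_1\theta+n_2\bar\theta:\ j,n_1,n_2\in\mathbb N_0,\ 0<\Re s\le3\}.
\]
Among all numbers $j+n_1\theta+n_2\bar\theta$, only $3$ has real part in
$[3-\eps,3+\eps]$. The neighbouring real parts are $24-8\sqrt7\approx2.83$ and
$11-3\sqrt7\approx3.06$.

\begin{definition}
Let $\Omega^3_+$ be the space of smooth complex $3$-forms $T$ on $\partial X$
with $\hat*T=iT$; taking real parts identifies it with the real $3$-forms. Let
$V_1$ be the set of $T\in\Omega^3_+$ for which $DB=-6B$ has a real solution
$B\equiv\Re(x^{3+6i}T)\bmod\cA^{3+\eps}$ on $X$. Set
\[
V_2=\Omega^3_+\otimes E_1,\qquad
V_3=\Omega^1(\partial X)\otimes\mathfrak{so}(5),\qquad
V_4=C^\infty(\partial X)\otimes E_2,
\]
and give $V=V_1\oplus V_2\oplus V_3\oplus V_4$ the $C^\infty$ topology. Here
$\mathfrak{so}(5)$ is the space of Killing $1$-forms on $Y$.
\end{definition}

Proposition~\ref{poisson} shows that $V_1$ is a Lagrangian subspace of
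$\Omega^3_+$ and provides a projection $\Pi$ onto it. In Section~\ref{gauge} we
attach a canonical potential $A$ to each solution, and we call the solution
\emph{normalized} if it satisfies the gauge condition \eqref{omega}. By
Lemma~\ref{expansionlemma}, every normalized solution near $(t,W)$ has a finite
expansion
\begin{equation}\label{expansion}
(g-t,A)\equiv\sum_{s\in\Sigma}\sum_{p}x^s(\log x)^pu_{s,p}
+\big(0,\Re(x^{3+6i}T)\big)\mod\cA^{3+\eps},
\end{equation}
with smooth coefficients and $T\in\Omega^3_+$.

\begin{definition}\label{data}
The \emph{boundary data} $v\in V$ of such a solution are:
\begin{enumerate}
\item $v_1=\Pi T$;
\item $v_2$, the $3$-form component of $2u_{\theta,0}$;
\item $v_3$, the mixed block of the metric component of $u_{1,0}$;
\item $v_4$, the $E_2$ part of the $\gamma$-trace of the metric component of
$u_{2,0}$.
\end{enumerate}
\end{definition}

For a small vector field $\xi$ let $\Psi_\xi(p)=\exp^t_p\xi(p)$.

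\begin{theorem*}
Let $h$ be a nondegenerate Poincar\'e--Einstein metric on $X^7$ and let
$0<\alpha<3-\sqrt7$. There is a neighbourhood $\cU$ of $0$ in $V$ with the
following properties.
\begin{enumerate}
\item[(a)] Every $v\in\cU$ is the boundary data of a real normalized solution
$(g_v,F_v)\in(t,W)+\cA^\alpha$ of \eqref{sugra}, and $(g_v,F_v)\to(t,W)$ as
$v\to0$.
\item[(b)] There are a neighbourhood $\cN$ of $(t,W)$ in $(t,W)+\cA^\alpha$, and
a neighbourhood $\mathcal W$ of $0$ among vector fields in $\cA^\alpha$, such
that for every solution $(g,F)\in\cN$ of \eqref{sugra} there is exactly one pair
$(\xi,v)\in\mathcal W\times\cU$ with $\Psi_\xi^*(g,F)=(g_v,F_v)$.
\end{enumerate}
\end{theorem*}

\begin{remark}
For $X$ near $\mathbb H^7$, the solutions with $v_2=v_3=v_4=0$ correspond to the
real members of the first family of \cite{Zhu}. All the others decay too slowly
to lie in the spaces used there. The rate $\alpha$ may be arbitrarily small, but
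we do not treat perturbations that fail to decay, apart from changes of $h$. In
particular we do not decide whether the scalar modes in $E_3$, which have the
root $0$, can be integrated.
\end{remark}

As in \cite{Zhu}, we decompose on the sphere, separate large from small
eigenvalues, and compose the nonlinear operator with a right inverse of its
linearization. Two choices let us reach the slowly decaying solutions. The first
is a gauge of 't~Hooft--Feynman type, in which the flux enters the Bianchi gauge
condition. The usual Bianchi gauge leaves residual diffeomorphisms of size $x^2$
and this one does not. The second is to integrate the equation for the
fibre-constant part of $A$ once. This gives the first order self-duality
equation of \cite{TPN}, which has no gauge freedom.

Section~\ref{gauge} sets up the gauge, Section~\ref{linear} finds the indicial
roots, Section~\ref{fredholm} inverts the linearization, and
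Section~\ref{nonlinear} proves the theorem. The appendices contain the facts on
edge operators and the eigenvalue computation.

\section{Construction of the gauged operator}\label{gauge}

This section uses Proposition~\ref{iso}, whose proof is independent of the
results proved here.

\subsection{The canonical potential}
Forms on $M$ split by bidegree $(p,q)$, with $q$ the degree along $Y$. The
fibrewise harmonic part of a form is $\varphi+\varphi'\wedge\vol_Y$, where
$\varphi,\varphi'$ are forms on $X$. We denote $\varphi'$ by $\pi_*$ of the form,
and the projection off the harmonic part by $\perp$. Both operations commute
with $d$, and $\perp$ commutes with $\delta$. A $3$-form splits as
$A=A^\perp+B$, with $B$ a $3$-form on $X$.

\begin{lemma}\label{potential}
A solution $(g,F)\in(t,W)+\cA^\alpha$ of \eqref{sugra} has a unique potential
$A\in\cA^\alpha$ with $F=W+dA$, $\delta A^\perp=0$ and $\pi_*Z=0$, namely
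\begin{equation}\label{canonical}
A^\perp=\delta\Delta^{-1}(F-W)^\perp,\qquad
B=-\tfrac16\pi_*\big(*_gF+\tfrac12A^\perp\wedge dA^\perp\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $F-W=H^\perp+H_0+\phi_0\vol_Y$, with $H_0$ and $\phi_0$ defined on $X$.
Each term is closed, so $\phi_0$ is a decaying constant and vanishes. Since
$\Delta$ is invertible on $\perp$ forms, the first formula gives the unique
coclosed $\perp$ primitive of $H^\perp$. The terms of $A\wedge dA$ that contain
$B$ are killed by $\pi_*$, and $\pi_*(W\wedge A)=6B$. So $\pi_*Z=0$ is
equivalent to the second formula. Finally \eqref{sugra} gives
$6\,dB=\frac12\pi_*(F\wedge F-H^\perp\wedge H^\perp)=6H_0$.
\end{proof}

\subsection{The gauge condition}
For a $3$-form $A$ define a vertical $1$-form $a=a(A)$ by $A_{(0,3)}=*_Ya$. For
$u=(k,A)$ let $g=t+k$, $F=W+dA$ and
\[
\omega=\beta k+6a(A),\qquad\rho=\delta A^\perp .
\]
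A solution is normalized if $\omega=0$ for its canonical potential, that is, if
\begin{equation}\label{omega}
\omega(g,F):=\beta(g-t)+6a\big(\delta\Delta^{-1}(F-W)^\perp\big)=0 .
\end{equation}
The gauged operator is
\begin{equation}\label{Q}
Q(u)=\big(2\cR+2\delta^*\omega,\quad (*dZ)^\perp+d\rho+i_\omega W,\quad
\pi_*Z\big).
\end{equation}
We let $\cX^n_\nu$ be the space of $u$ with $k,A^\perp\in\cH^{3,n}_\nu$ and
$B,dB\in\cH^{2,n}_\nu$. The target is
$\cY^n_\nu=\cH^{1,n}_\nu\oplus\cH^{1,n}_\nu\oplus\cH^{2,n}_\nu$, with the middle
entry a $\perp$ form.

The gauge is controlled by the following operator on pairs consisting of a
$1$-form and a $\perp$ $2$-form:
\begin{equation}\label{box}
\Box(\xi,\Lambda)=\big(2\beta\delta^*\xi+6a(i_\xi W+d\Lambda),\quad
\delta i_\xi W+\Delta\Lambda\big).
\end{equation}
We also need the standard identity, valid for any form $\varphi$ and any metric,
\begin{equation}\label{stress}
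\Div\big(\tfrac12|\varphi|^2g-\varphi^2\big)(U)
=\langle i_Ud\varphi,\varphi\rangle+\langle\delta\varphi,i_U\varphi\rangle .
\end{equation}

\begin{proposition}\label{ungauge}
Let $u\in\cA^\alpha$ be small in $\cX^6_\alpha$. Then $Q(u)=0$ if and only if
$(g,F)$ is a normalized solution of \eqref{sugra} with canonical potential $A$.
\end{proposition}
\begin{proof}
The condition is clearly sufficient. Suppose $Q(u)=0$. Since $\pi_*dZ=0$, we
have $*dZ=-(d\rho+i_\omega W)$. Applying $\delta$ and using $\delta\rho=0$ gives
\begin{equation}\label{ghost1}
\delta i_\omega W+\Delta\rho=0 .
\end{equation}
Next, $\beta_g\Ric(g)=0$ and
$\beta_g(F^2-\frac13|F|^2g)=\Div_g(\frac12|F|^2g-F^2)$. Also
$i_UF\wedge F\wedge F=\frac13i_U(F\wedge F\wedge F)=0$. So \eqref{stress} gives
\[
2(\beta_g\cR)(U)=-\langle\delta_gF,i_UF\rangle_g=-\langle*_gdZ,i_UF\rangle_g .
\]
Substituting $\cR=-\delta^*\omega$, we obtain
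\begin{equation}\label{ghost2}
2(\beta_g\delta^*\omega)(U)+\langle*_g*(d\rho+i_\omega W),i_UF\rangle_g=0 .
\end{equation}
Regard \eqref{ghost2} and \eqref{ghost1} as a linear system for $(\omega,\rho)$.
When $(g,F)=(t,W)$ its operator is $\Box$, which is an isomorphism
$\cH^{2,0}_\alpha\to\cH^{0,0}_\alpha$. For small $u$ it is close to $\Box$ in
norm. Hence $\omega=0$ and $\rho=0$, and then $\cR=0$ and $dZ=0$.
\end{proof}

\begin{proposition}\label{slice}
Let $n\ge6$. There is $r_n>0$ such that, for each $(g,F)$ close enough to $(t,W)$
in $(t,W)+\cA^\alpha$, exactly one $\xi$ with $\|\xi\|_{\cH^{4,n}_\alpha}<r_n$
satisfies $\omega(\Psi_\xi^*(g,F))=0$. Both $\xi$ and
$\Psi_\xi^*(g,F)-(t,W)$ lie in $\cA^\alpha$. The latter tends to $0$ in
$\cH^{3,n}_\alpha$ as $(g,F)\to(t,W)$.
\end{proposition}
\begin{proof}
For $\xi$ small in $C^1$, the map $\Psi_\xi$ is a diffeomorphism. The components
of $\Psi_\xi^*(g,F)-(t,W)$ have the form $f(p,\xi,\nabla\xi)$, where
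$f(\cdot,0,0)\in\cA^\alpha$. All derivatives of $f$ in $(\log x,y,z)$ and in the
last two arguments are bounded, and they depend continuously on $(g,F)$. By the
usual composition estimates in Sobolev algebras,
$\xi\mapsto\omega(\Psi^*_\xi(g,F))$ is a smooth map from a ball in
$\cH^{4,n}_\alpha$ to $\cH^{2,n}_\alpha$. It depends continuously on $(g,F)$ in
the $C^1$ topology.

At $(g,F)=(t,W)$ and $\xi=0$ its derivative is
\[
\xi\mapsto2\beta\delta^*\xi+6a(i_\xi W+d\Lambda),\qquad
\Lambda=-\Delta^{-1}\delta i_\xi W .
\]
This is the Schur complement of the invertible block $\Delta$ in the invertible
operator $\Box$, so it is invertible. The implicit function theorem gives $\xi$,
its uniqueness and the convergence. Lemma~\ref{tangential}(ii) gives
$\xi\in\cA^\alpha$, and the form of $f$ then shows that
$\Psi_\xi^*(g,F)-(t,W)\in\cA^\alpha$.
\end{proof}

\section{The linearization and its indicial roots}\label{linear}

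\subsection{Linearization of $Q$}
Let $e_i$ be an orthonormal frame of $X$. Denote the diagonal blocks of $k$ by
$k_X,k_Y$, their traces by $\sigma,\tau$, and the mixed block by $m$, so that
$m_i=k(e_i,\cdot)|_{TY}$. Write $A_{(1,2)}=\sum e^i\wedge*_Yc_i$. On pairs
consisting of a $1$-form and a $2$-form on $Y$ define
\[
\cM=\begin{pmatrix}\Delta_Y+12&6\delta_Y\\6d_Y&\Delta_Y\end{pmatrix}.
\]

\begin{proposition}\label{linearization}
The linearization $L$ of $Q$ at $0$ is $L^\perp\oplus P$. Here $P=D+6$ acts on
$B$, and $L^\perp$ acts on $(k,A^\perp)$ with components
\begin{equation}\label{L}
\begin{aligned}
k_X&:\ (\Delta+12)k_X-(4\delta_Ya+12\tau)h,\\
k_Y&:\ (\Delta-24)k_Y+12\delta_Y^*a+(8\delta_Ya+24\tau)\gamma,\\
a&:\ (\Delta+36)a+6\delta_Yk_Y+6d_Y\tau,\\
(m,c)&:\ (\Delta_X+\cM)(m,c),\\
A_{(2,1)}&:\ \Delta A_{(2,1)},\\
A^\perp_{(3,0)}&:\ (\Delta+6D)A^\perp_{(3,0)} .
\end{aligned}
\end{equation}
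The operator $\Box$ equals $\Delta+12$ on $\xi_X$, equals $\Delta_X+\cM$ on
$(\xi_Y,*_Y\Lambda_{(0,2)})$, and equals $\Delta$ on the other components of
$\Lambda$.
\end{proposition}
\begin{proof}
For $H=dA$ we have $H_{(0,4)}=-(\delta_Ya)\vol_Y$ and
$H_{(1,3)}=\sum e^i\wedge*_Y\eta_i$, where $\eta=\nabla_Xa-\delta_Yc$. The
variation of $|F|^2$ is therefore
\begin{equation}\label{psi}
\psi=-12\delta_Ya-36\tau .
\end{equation}
The $X$, mixed and $Y$ blocks of the variation of $F^2$ are $0$, $6\eta$ and
$36k_Y+\psi\gamma$. The variation of $\Ric$ is $\frac12\Delta k-\delta^*\beta k$.
So the first entry of $Q$ has linearization
\[
\Delta k+12\delta^*a+\big(12k_X+\tfrac13\psi h,\ \ 12m-6\eta,\ \
-24k_Y-\tfrac23\psi\gamma\big).
\]
The mixed block of $12\delta^*a$ is $6\nabla_Xa$, which cancels the same term in
$-6\eta$. This gives the rows for $k_X$, $k_Y$ and $m$.

The variation of $*_gF$ is $*\tilde H$, where
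$\tilde H=H+3(\sigma-\tau)\vol_Y-6\sum e^i\wedge*_Ym_i$. The variation of $*dZ$
is $\delta\tilde H+*(W\wedge H)$. We compute
\begin{align*}
\delta(\tilde H-H)&=-*_Y\big(3d_Y(\sigma-\tau)+6\delta_Xm\big)
+6\textstyle\sum e^i\wedge*_Yd_Ym_i,\\
i_\omega W&=6*_Y\big(\delta_Xm+\delta_Yk_Y+\tfrac12d_Y(\sigma+\tau)+6a\big),\\
*(W\wedge H)&=6DA_{(3,0)} .
\end{align*}
Adding the $\perp$ parts to $\delta dA^\perp+d\delta A^\perp$ gives the remaining
rows. The variation of $\pi_*Z$ is $\pi_*(*\tilde H+W\wedge A)=DB+6B$.

The formula for $\Box$ follows from $2\beta\delta^*=\Delta-2\Ric$, together with
$a(i_\xi W)=6\xi_Y$, $a(d\Lambda)=\delta_Y*_Y\Lambda_{(0,2)}$ and
$\delta i_\xi W=6*_Yd_Y\xi_Y$.
\end{proof}

\subsection{Indicial roots}
The indicial operator of $L$ is $I(s)w=x^{-s}L(x^sw)|_{x=0}$. It acts along the
fibres $Y$ and has constant coefficients in an orthonormal frame of
$\partial X$. Near the boundary, $L-I(x\partial_x)$ maps $\cA^\nu$ to
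$\cA^{\nu+1}$.

\begin{proposition}\label{roots}
The inverse $I(s)^{-1}$ is meromorphic. In each vertical strip it has finitely
many poles and is bounded for large $|\Im s|$. The poles with $0<\Re s<6$ are
\[
3\pm6i,\qquad3\pm\sqrt7\pm3i,\qquad1,\ 5,\qquad2,\ 4,
\]
and those with $\Re s\le3$ are simple. The block $P$ has only the poles
$3\pm6i$, and $\ker I(3+6i)=\Omega^3_+$. The components named in
Definition~\ref{data} identify $\ker I(\theta)$, $\ker I(1)$ and $\ker I(2)$ with
$V_2$, $V_3$ and $V_4$, where the last two kernels are taken over $\mathbb R$.
\end{proposition}
\begin{proof}
The indicial operator of $L^\perp$ is $-(s-3)^2+\nabla_Y^*\nabla_Y$ plus terms of
order at most one in $(s,\nabla_Y)$, and it commutes with $\Delta_Y$. For bounded
$\Re s$ it is coercive once $|\Im s|$ or the eigenvalue of $\Delta_Y$ is large.
The remaining finite dimensional problems, and the block $P$, are solved in
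Appendix~\ref{spectrum}.
\end{proof}

\begin{lemma}\label{mellin}
Let $0<\nu<\nu'\le3+\eps$, and suppose that neither is the real part of a root.
Let $w\in\cA^\nu$ be supported in the collar, with
$I(x\partial_x)w\in\cA^{\nu'}$. Then
\[
w\equiv\sum x^sw_s\mod\cA^{\nu'},\qquad w_s\in\ker I(s),
\]
where the sum is over the roots with $\nu<\Re s<\nu'$. The $w_s$ and the
remainder depend continuously on $w$ and $I(x\partial_x)w$. For the block $P$ no
upper bound on $\nu'$ is needed.
\end{lemma}
\begin{proof}
The Mellin transform $\int x^{-s}w\,dx/x$ equals $I(s)^{-1}$ applied to the
transform of $I(x\partial_x)w$. So it continues meromorphically to
$\Re s\le\nu'$, with rapid decay on vertical lines. Move the contour of the
inverse transform from $\Re s=\nu$ to $\Re s=\nu'$ and collect the residues.
\end{proof}

\begin{remark}\label{correction}
Put $\mu=\Delta_X+\lambda$. The $4\times4$ matrix for the scalar modes in
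\cite[Appendix B]{Zhu}, which is derived in a different gauge, has determinant
\[
(\mu+12)(\mu-24)(\mu^2+72\mu-144\lambda).
\]
With $\Delta_X$ replaced by $s(6-s)$, this is not the polynomial printed there.
For $\lambda=16$ and $\lambda=40$ all its roots $s$ are real, in agreement with
\eqref{det} below and with \cite[(4.7)]{DFGHM}.

No change of gauge can restore $\theta_2^\pm$ or $\theta_3^\pm$. The operator
$\Box$ has no roots with $0<\Re s<6$. So a leading term with one of these
exponents could be moved into $\ker I(s)=0$ by an infinitesimal gauge
transformation. It would then be pure gauge, and would leave the constant
$|F|^2$ unchanged to first order. But the leading terms prescribed in \cite{Zhu}
have $\psi\ne0$ in \eqref{psi}.
\end{remark}

\section{Mapping properties of the linearized operator}\label{fredholm}

\begin{proposition}\label{iso}
For all $j,n\ge0$ the following operators are isomorphisms
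$\cH^{j+2,n}_\nu\to\cH^{j,n}_\nu$: the Laplacian on $\perp$ forms and $\Box$, for
$\nu=\alpha$; and $L^\perp$, for $\nu=3+\eps$.
\end{proposition}

By uniform elliptic regularity and Lemma~\ref{tangential}(i), it suffices to
treat $j=n=0$. We use the following observation. Let $K$ be a symmetric operator
of the form $\nabla^*\nabla$ plus bounded terms of order at most one, with
$K\ge\kappa$. Since $|d\log x|\le1$,
\begin{equation}\label{agmon}
\Re(x^{3-\nu}Kx^{\nu-3}w,w)\ge\big(\kappa-(\nu-3)^2\big)\|w\|^2 .
\end{equation}
By G\aa rding's inequality and the Lax--Milgram lemma, $K$ is then an isomorphism
at weight $\nu$ whenever $\kappa>(\nu-3)^2$. On $\perp$ forms $\Delta\ge16$, which
proves the first assertion. Both $L^\perp$ and $\Box$ commute with $\Delta_Y$, so
we can treat them on its spectral subspaces.

\subsection{Large eigenvalues}
Where $\Delta_Y\ge\bar\lambda$ we have
$\|\nabla w\|^2\ge(\bar\lambda-C)\|w\|^2$. After conjugation by the weight,
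$L^\perp$ and $\Box$ differ from $\nabla^*\nabla$ by bounded terms of order at
most one. For large $\bar\lambda$ they are therefore coercive on this subspace,
and hence invertible.

\subsection{The remaining eigenvalues}
Finitely many eigenspaces are left. By Appendix~\ref{spectrum}, on each of them
the operator is a triangular system on $X$, so it is enough to invert the
diagonal entries. Some entries of $L^\perp$ act on $3$-forms. They are
\[
\Delta_X+\lambda+6D=(D+3)^2+d_X\delta_X+\lambda-9\ge7,
\]
and \eqref{agmon} applies. All other entries have the form $\Delta_X+\kappa$ and
are covered by Proposition~\ref{lee}.

For $\Box$ we have $\kappa\ge0$ on functions, $\kappa\ge12$ on $1$-forms and
$\kappa\ge16$ on $2$-forms. So the radius in that proposition satisfies
$R\ge3>|\alpha-3|$. For $L^\perp$ it satisfies $R\ge1>\eps$.

It remains to rule out $L^2$ kernels. There are none on forms when $\kappa>0$,
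and none on functions when $\kappa=0$. The other entries are exactly those in
Definition~\ref{nondeg}. This proves Proposition~\ref{iso}.\qed

\subsection{The block with roots on the $L^2$ line}
The operator $P$ is not Fredholm on $L^2$, and we invert it between the weights
$3+\eps$ and $3-\eps$. No hypothesis on $h$ is needed here. In the rest of this
section all forms and operators are on $X$. Note that $Pd=6d$ and
$\delta P=6\delta$. Put
\[
S=Px^{-2\eps}P+dx^{-2\eps}\delta,\qquad
(SB,B)=\|x^{-\eps}PB\|^2+\|x^{-\eps}\delta B\|^2 .
\]
The operator $x^\eps Sx^\eps$ equals $\Delta_X$ plus bounded terms of order at
most one.

\begin{lemma}\label{S}
The operator $S$ is an isomorphism
$\cH^{j+2,n}_{3+\eps}\to\cH^{j,n}_{3-\eps}$ for all $j,n\ge0$.
\end{lemma}
\begin{proof}
By the Lax--Milgram lemma, elliptic regularity and Lemma~\ref{tangential}(i), it
suffices to show that $(SB,B)$ is coercive on $x^\eps H^1$.

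\emph{Step 1: an estimate near infinity.} Let $r=-\log x$. Let
$B=B_1+dr\wedge B_0$ be real and compactly supported near infinity, with
$B_0,B_1$ tangential. We have $dB=*(PB-6B)$. Also $\langle i_U{*B},B\rangle=0$,
because $*B\wedge*B$ has degree $8$. So by \eqref{stress} the divergence of
$\frac12|B|^2h-B^2$ is bounded by $|B|(|PB|+|\delta B|)$.

Take $U=e^{2\eps r}\partial_r$. Since $\nabla^2r=h-dr^2+O(x)$,
\[
\big\langle\tfrac12|B|^2h-B^2,\nabla U\big\rangle
=e^{2\eps r}\big(\eps|B_1|^2+(1-\eps)|B_0|^2+O(x)|B|^2\big).
\]
Integration by parts gives
$\frac\eps2\|x^{-\eps}B\|\le\|x^{-\eps}PB\|+\|x^{-\eps}\delta B\|$. With a cutoff
and G\aa rding's inequality we obtain, for some $0\le\chi_0\in C_c^\infty(X)$ and
all $B\in x^\eps H^1$,
\begin{equation}\label{semi}
\|B\|^2_{x^\eps H^1}\le C\big((S+\chi_0)B,B\big).
\end{equation}
By Rellich's theorem, it remains to show that $B=0$ whenever $B\in x^\eps H^1$
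and $PB=0$.

\emph{Step 2: rapid decay.} Such a $B$ is coclosed and smooth, and
$(S+\chi_0)B=\chi_0B\in C_c^\infty$. By \eqref{semi} and
Lemma~\ref{tangential}(i), $B\in\cA^{3+\eps}$. The operator $P$ has no roots with
$\Re s>3$. Repeated use of Lemma~\ref{mellin} therefore gives $B\in\cA^\nu$ for
every $\nu$.

\emph{Step 3: unique continuation.} We use the Carleman estimate of Mazzeo
\cite{Maz2}. We include its proof because $x^2h$ need not be smooth. Regard $B$
as a function of $r$ with values in $L^2(\partial X;\Lambda^3\oplus\Lambda^2)$,
and denote $r$-derivatives by dots. Let
$K=e^{-2r}\hat\nabla^*\hat h_x^{-1}\hat\nabla$, where the connection and the
adjoint are those of $\hat h_0$. For $r$ larger than some $r_0$ we have $K\ge0$
and $\dot K\le-K$. The equation $\Delta_XB=36B$ gives
\begin{equation}\label{ineq}
\|\ddot B-KB\|\le C\big(\|B\|+\|\dot B\|+\|K^{1/2}B\|\big).
\end{equation}
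Let $w$ be rapidly decaying and supported in $r>r_0$. For $\eta\ge1$ put
$\Theta w=\ddot w-Kw+\eta^2w$. With norms that include integration in $r$,
\begin{align*}
\|e^{\eta r}(\partial_r^2-K)e^{-\eta r}w\|^2
&=\|\Theta w\|^2+4\eta^2\|\dot w\|^2-2\eta(\dot Kw,w),\\
\eta^2\|w\|^2&=(\Theta w,w)+\|\dot w\|^2+(Kw,w).
\end{align*}
Hence the left side of the first line is at least
\[
C^{-1}\eta\big(\eta^2\|w\|^2+\|\dot w\|^2+(Kw,w)\big).
\]
Apply this to $e^{\eta r}B$, cut off between $r_0$ and $r_0+1$. For large $\eta$
the right side of \eqref{ineq} is absorbed, and the cutoff contributes
$O(e^{2\eta(r_0+1)})$. Letting $\eta\to\infty$ shows that $B=0$ for $r>r_0+1$.
Aronszajn's unique continuation theorem then gives $B=0$ on $X$.
\end{proof}

\begin{proposition}\label{G}
There is a real operator $G$ such that $G$ and $dG$ are bounded
$\cH^{2,n}_{3+\eps}\to\cH^{2,n}_{3-\eps}$ for all $n$, $PG=1$, and $GP=1$ on
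$\cA^{3+\eps}$.
\end{proposition}
\begin{proof}
Let $C=x^{-2\eps}P+\frac16dx^{-2\eps}\delta$, so that $PC=S=C^*P$. Then
$G_-=CS^{-1}$ is a right inverse of $P$ at weight $3-\eps$, and
$G_+=S^{-1}C^*$ is a left inverse at weight $3+\eps$. The operator
\[
G=G_++G_-(1-PG_+)
\]
satisfies both identities. If $f\in\cH^{2,n}_{3+\eps}$, then
$B=Gf\in\cH^{1,n}_{3-\eps}$ by Lemma~\ref{S}. From $PB=f$ we get
\[
(\Delta_X+1)B=D(f-6B)+\tfrac16d\delta f+B\in\cH^{0,n}_{3-\eps}.
\]
By \eqref{agmon} and Lemma~\ref{tangential}(i), $B\in\cH^{2,n}_{3-\eps}$. The
same then holds for $dB=*(f-6B)$.
\end{proof}

\subsection{Parametrization by boundary data}
Let $\cD$ be the space of real $B\in\cA^{3-\eps}$ with $PB\in\cA^{3+\eps}$. By
Lemma~\ref{mellin}, each $B\in\cD$ satisfies
$B\equiv\Re(x^{3+6i}T)\bmod\cA^{3+\eps}$ for a unique $T=T(B)\in\Omega^3_+$.
Conversely, $ET=\chi\Re(x^{3+6i}T)$ lies in $\cD$ for every $T\in\Omega^3_+$.
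Define
\[
\cP T=(1-GP)ET,\qquad\Pi T=T(\cP T).
\]
Then $P\cP=0$. Since $1-GP$ annihilates $\cA^{3+\eps}$,
\begin{equation}\label{split}
B=\cP T(B)+GPB\qquad\text{for all }B\in\cD .
\end{equation}

\begin{proposition}\label{poisson}
The map $\Pi$ is a continuous real linear projection of $\Omega^3_+$ onto $V_1$.
It satisfies $\cP\Pi=\cP$, and $\Pi T(Gf)=0$ for $f\in\cA^{3+\eps}$. The space
$V_1$ equals its own orthogonal complement for the symplectic form
$\Im(T,T')_{L^2(\partial X)}$.
\end{proposition}
\begin{proof}
By construction $\Pi$ maps into $V_1$. If $PB=0$, then \eqref{split} gives
$B=\cP T(B)$, so $\Pi$ is the identity on $V_1$. Taking $B=\cP T$ gives
$\cP\Pi=\cP$. Taking $B=Gf$ in \eqref{split} gives $\cP T(Gf)=0$.

For $T,T'\in\Omega^3_+$ we have $T\wedge T'=0$. Stokes' theorem therefore gives,
for $B,B'\in\cD$,
\[
(PB,B')-(B,PB')=\int_Xd(B\wedge B')=\pm\tfrac12\Im\big(T(B),T(B')\big).
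\]
So $V_1$ is isotropic. Now let $T$ be symplectically orthogonal to $V_1$, and put
$f=PET$. Then $f$ is $L^2$ orthogonal to $\ker P\cap\cD$. This space contains
$(1-G_-P)w$ for every real $w\in C_c^\infty$. Since $G_-^*=G_+$, it follows that
$f=PG_+f$. Thus $ET-G_+f$ lies in $\ker P$ and has leading coefficient $T$, so
$T\in V_1$.
\end{proof}

Propositions~\ref{iso} and \ref{G} together give a bounded right inverse of $L$,
\[
\mathbf G=(L^\perp)^{-1}\oplus G:\ \cY^n_{3+\eps}\to\cX^n_{3-\eps}.
\]

\section{Solution of the nonlinear problem}\label{nonlinear}

Write $Q=L+N$. The operator $N$ vanishes to second order at $0$. Apart from the
projections $\perp$ and $\pi_*$, its three entries are analytic expressions in
$\nabla^{\le2}k$, $A$ and $\nabla^{\le1}dA$, and the last entry involves only $k$,
$A$ and $dA$. By \eqref{product}, for $n\ge6$ and $u$ in a small ball of
$\cX^n_\alpha$, the derivative $dN_u$ depends smoothly on $u$ and satisfies
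\begin{equation}\label{N}
\|dN_uw\|_{\cY^n_{\nu+\alpha}}\le C\|u\|_{\cX^n_\alpha}\|w\|_{\cX^n_\nu}.
\end{equation}
Likewise $dN_u$ maps $\cA^\nu$ to $\cA^{\nu+\alpha}$ when $u\in\cA^\alpha$ and
$t+k$ is a metric. We shall use repeatedly that $3-\eps+\alpha>3+\eps$.

\begin{lemma}\label{formal}
For each $v'=(v_2,v_3,v_4)$ there is exactly one real finite sum
\[
\tilde u=\sum_{s\in\Sigma}\sum_px^s(\log x)^pu_{s,p}
\]
with data $v'$ such that $Q(\tilde u)$ lies in $\cA^{3+\eps}$ near the boundary.
Its coefficients depend continuously on $v'$ and vanish when $v'=0$.
\end{lemma}
\begin{proof}
The coefficients of $Q$ have expansions in integer powers of $x$ modulo $\cA^4$.
So modulo $\cA^{3+\eps}$, $Q(\tilde u)$ is again a finite sum with exponents in
$\Sigma$. Let $u_s$ be the part of $\tilde u$ with exponent $s$. The part of
$Q(\tilde u)$ with exponent $s$ is $I(x\partial_x)u_s-f_s$. Here $f_s$ is $x^s$
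times a polynomial in $\log x$, and is determined by the $u_{s'}$ with
$\Re s'<\Re s$.

The equation $I(x\partial_x)u_s=f_s$ has a solution of the same form. It is the
residue at $s$ of $x^zI(z)^{-1}\hat f_s(z)$, where $\hat f_s$ is the principal
part for which $x^z\hat f_s(z)$ has residue $f_s$. By Proposition~\ref{roots} the
solution is unique unless $s\in\{\theta,\bar\theta,1,2\}$. For these four values
it is unique up to $x^s\ker I(s)$.

None of $\theta,\bar\theta,1$ is a sum of two elements of $\Sigma$, so $f_s=0$ for
these exponents. The corresponding $u_s$ are fixed by $v_2$ and $v_3$. At $s=2$
exactly one choice gives the datum $v_4$. Induction on $\Re s$ finishes the proof.
Reality follows from uniqueness.
\end{proof}

Set $u_0(v')=\chi\tilde u$. As $v'\to0$ we have $u_0\to0$ in $\cA^\alpha$ and
$Q(u_0)\to0$ in $\cA^{3+\eps}$.

\begin{lemma}\label{expansionlemma}
Let $u\in\cA^\alpha$ be small in $\cX^6_\alpha$, with $Q(u)=0$. Then
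\[
u\equiv u_0(v')+(0,ET)\mod\cA^{3+\eps}
\]
for unique $v'$ and $T$. For each seminorm on $V$ there is an $n$ such that this
seminorm of the boundary data tends to $0$ as $u\to0$ in $\cX^n_\alpha$.
\end{lemma}
\begin{proof}
Choose weights $\alpha=\nu_0<\dots<\nu_{q-1}=3-\eps<\nu_q=3+\eps$ that avoid the
real parts of the elements of $\Sigma$, with steps at most $\alpha$. Suppose that
near the boundary $u=u'+w$, where $w\in\cA^{\nu_i}$ and $u'$ is a finite sum with
exponents in $\Sigma$ of real part less than $\nu_i$. This holds for $i=0$ with
$u'=0$. By the mapping properties of $dN$ and of $L-I(x\partial_x)$,
\[
I(x\partial_x)w\equiv-Q(u')\mod\cA^{\nu_{i+1}}.
\]
Modulo $\cA^{\nu_{i+1}}$, the right side is a finite sum with exponents in
$\Sigma$. Their real parts exceed $\nu_i$, because the left side lies in
$\cA^{\nu_i}$. Solve these terms away as in Lemma~\ref{formal}, and apply
Lemma~\ref{mellin} to what remains of $w$. This gives the decomposition at weight
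$\nu_{i+1}$.

The new exponents belong to $\Sigma$, except at the last step, where the term
$(0,ET)$ appears. That term changes $Q$ only by an element of $\cA^{3+\eps}$. So
the rest of the expansion solves the problem in Lemma~\ref{formal}, and equals
$u_0(v')$. There are finitely many steps, each continuous with a finite loss of
derivatives. This gives the last assertion.
\end{proof}

\begin{proposition}\label{existence}
For $v$ in a neighbourhood of $0$ in $V$ there is $u(v)\in\cA^\alpha$ with
$Q(u(v))=0$ and boundary data $v$. Moreover $u(v)\to0$ in $\cA^\alpha$ as
$v\to0$.
\end{proposition}
\begin{proof}
For $f\in\cY^6_{3+\eps}$ set $u=u_0(v')+(0,\cP v_1)+\mathbf Gf$ and
\[
\cT(f)=Q(u)=f+Q(u_0)+N(u)-N(u_0).
\]
We have $u-u_0\in\cX^6_{3-\eps}$. So by \eqref{N}, $\cT$ is a smooth map from a
ball of $\cY^6_{3+\eps}$ into $\cY^6_{3+\eps}$, with
$d\cT=1+dN_u\mathbf G$. If the ball and $v$ are small, then
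$\|d\cT-1\|\le\frac12$. Also $\cT(0)\to0$ as $v\to0$. By the contraction
principle $\cT$ has a unique zero $f$ in the ball, and $\|f\|\le2\|\cT(0)\|$.

Lemma~\ref{tangential}(ii) gives $f\in\cA^{3+\eps}$. Hence $u$ has the expansion
\eqref{expansion}, with data $v'$ and with $T=v_1+T(Gf_3)$, where $f_3$ is the
last entry of $f$. By Proposition~\ref{poisson}, $\Pi T=v_1$.

For $v$ closer to $0$ the same argument works in $\cY^n_{3+\eps}$ for any $n$,
and by uniqueness it produces the same $f$. Thus $u(v)\to0$ in every seminorm.
\end{proof}

\begin{proposition}\label{uniqueness}
There is $r>0$ such that two zeros $u,u'\in\cA^\alpha$ of $Q$ coincide if they
have the same boundary data and both have norm less than $r$ in $\cX^6_\alpha$.
\end{proposition}
\begin{proof}
Let $w=u-u'$. By Lemma~\ref{expansionlemma}, $w\equiv(0,ET)\bmod\cA^{3+\eps}$
with $\Pi T=0$. Then $\cP T=0$, so \eqref{split} and Proposition~\ref{iso} give
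$w=\mathbf GLw$. Since $Lw=N(u')-N(u)$, the estimate \eqref{N} yields
\[
\|Lw\|_{\cY^6_{3+\eps}}\le Cr\|w\|_{\cX^6_{3-\eps}}
\le C'r\|Lw\|_{\cY^6_{3+\eps}}.
\]
If $C'r<1$, then $Lw=0$ and hence $w=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Decrease $r$ so that Proposition~\ref{ungauge} and Lemma~\ref{expansionlemma}
apply on the ball of radius $r$ in $\cX^6_\alpha$. Choose $\cU$ so that $u(v)$ is
defined and lies in this ball for all $v\in\cU$. Let
$(g_v,F_v)=(t+k,W+dA)$, where $(k,A)=u(v)$. Part (a) follows from
Propositions~\ref{existence} and \ref{ungauge}.

For (b), use Lemma~\ref{expansionlemma} to choose $n\ge6$ such that every
conormal zero of $Q$ that is small enough in $\cX^n_\alpha$ lies in the same ball
and has data in $\cU$. Let $\mathcal W$ consist of the $\xi\in\cA^\alpha$ with
$\|\xi\|_{\cH^{4,n}_\alpha}<r_n$.

Let $(g,F)$ be a solution close to $(t,W)$. By Proposition~\ref{slice}, exactly
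one $\xi\in\mathcal W$ makes $\Psi_\xi^*(g,F)$ normalized. Together with its
canonical potential, this solution defines a conormal zero $u$ of $Q$. By
\eqref{canonical}, $u$ is as small as we wish in $\cX^n_\alpha$ if $\cN$ is small.
So its data $v$ lie in $\cU$, and Proposition~\ref{uniqueness} gives $u=u(v)$.
The pair $(\xi,v)$ is unique, because normalization determines $\xi$ and a
normalized solution determines its boundary data.
\end{proof}

\begin{remark}
The constants above depend only on finitely many seminorms of $h$ and on the
norms of the inverses of $\Delta$, $\Box$, $L^\perp$ and $S$. These bounds are
stable under small changes of $h$. So $\cU$ can be taken to be a ball of fixed
radius, in a fixed Sobolev norm, for all $h$ near a given nondegenerate metric.
\end{remark}

\appendix
\section{Facts on edge operators}

We obtain tangential regularity by the standard device of inserting flows as
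parameters. For small $\varsigma\in\mathbb R^J$ let
$\Phi_\varsigma=\exp(\varsigma_1U_1)\circ\dots\circ\exp(\varsigma_JU_J)$. This is
the product of a diffeomorphism of $\overline X$ and a rotation of $Y$. So
$\Phi_\varsigma^*$ commutes with $d$ and preserves the fibrewise splitting of
forms. It acts boundedly and strongly continuously on each $\cH^{j,n}_\nu$. A
section $w$ lies in $\cH^{j,n+n'}_\nu$ if and only if
$\varsigma\mapsto\Phi_\varsigma^*w$ is of class $C^{n'}$ with values in
$\cH^{j,n}_\nu$.

For a map $\cT$ between these spaces put
$\cT_\varsigma=\Phi_\varsigma^*\circ\cT\circ(\Phi_\varsigma^*)^{-1}$. Call $\cT$
\emph{regular} if $\cT_\varsigma(w)$ is smooth in $(\varsigma,w)$. For the
differential operators in this paper, linear or not, conjugation replaces $h$,
$x$ and any given conormal fields by their pull-backs. These depend smoothly on
$\varsigma$, so the operators are regular. Compositions of regular maps are
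regular, and so are inverses of regular linear isomorphisms. This covers the maps
used in Propositions~\ref{slice}, \ref{G} and \ref{existence}.

\begin{lemma}\label{tangential}
\textup{(i)} If one of these linear differential operators is an isomorphism
$\cH^{j+2,n}_\nu\to\cH^{j,n}_{\nu'}$ for $n=0$, then it is one for all $n$.

\textup{(ii)} If $\cT$ is regular, $\cT(w)=0$ and $d\cT_w$ is invertible, then $w$
is conormal of the same weight.
\end{lemma}
\begin{proof}
For (i), $\cT_\varsigma^{-1}$ is smooth in the operator norm, and
$\Phi_\varsigma^*\cT^{-1}f=\cT_\varsigma^{-1}\Phi_\varsigma^*f$. So the left side
is of class $C^n$ in $\varsigma$ when $f\in\cH^{j,n}_{\nu'}$.

For (ii), the implicit function theorem shows that near $w$ the zeros of
$\cT_\varsigma$ form a single smooth family $w_\varsigma$. The family
$\Phi_\varsigma^*w$ is continuous and consists of zeros. It therefore equals
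$w_\varsigma$ and is smooth in $\varsigma$.
\end{proof}

The next statement is a special case of
\cite[Theorem C and Propositions B, D, F]{Lee}, with exponents normalized by
length.

\begin{proposition}[Lee]\label{lee}
Let $\Delta_X+\kappa$ act on $p$-forms, $p\le2$, and set $R^2=(3-p)^2+\kappa$; or
let it act on symmetric $2$-tensors, and set $R^2=\kappa-3$. Suppose $R^2>0$, and
take $R>0$. Then every indicial root satisfies $|\Re s-3|\ge R$. For $|\nu-3|<R$
the operator $x^{\nu-3}H^2\to x^{\nu-3}L^2$ is Fredholm of index zero, and its
kernel is the $L^2$ kernel.
\end{proposition}

\section{The spectrum on the sphere and the indicial roots}\label{spectrum}

\subsection{Decomposition on $Y$}
Exact $1$-forms on $Y$ have the eigenvalues $\lambda_l$, $l\ge1$. Coexact
$1$-forms have the eigenvalues $4(l+1)(l+2)$, $l\ge1$, and for $l=1$ they are the
Killing forms. The eigenvalues on $2$-forms are at least $24$. A symmetric tensor
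is a sum of terms $f\gamma$, $(\nabla^2f)_0$, $\delta_Y^*\zeta$ with $\zeta$
coexact, and a transverse trace-free tensor. Here the subscript $0$ denotes the
trace-free part.

We show that on each eigenspace \eqref{L} is triangular, and that apart from the
last row its diagonal entries are $\Delta_X+\kappa$. We write $\lambda$ for the
eigenvalue of $\Delta_Y$ and $\mu=\Delta_X+\lambda$.

\smallskip\noindent\emph{Scalar modes of $(k_Y,a)$.} For $f\in E_l$ let
$k_Y=pf\gamma+q(\nabla^2f)_0$ and $a=b\,df$, where $p,q,b$ are functions on $X$.
We have $\nabla^2f=(\nabla^2f)_0-\frac\lambda4f\gamma$ and
$\delta_Y(\nabla^2f)_0=\frac34(\lambda-16)df$. So \eqref{L} acts on $(p,q,b)$ by
\[
\begin{pmatrix}\mu+72&0&5\lambda\\0&\mu-24&12\\
18&\frac92(\lambda-16)&\mu+36\end{pmatrix}.
\]
The determinant is
\begin{equation}\label{det}
(\mu+12)(\mu^2+72\mu-144\lambda)=(\mu+12)(\mu-24l)(\mu+24l+72).
\end{equation}
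For $l\ge2$ this gives $\kappa=\lambda+12$, $4l(l-3)$ and $4(l+3)(l+6)$. For
$l=1$ the unknown $q$ is absent and the determinant is $(\mu+12)(\mu+96)$, so
$\kappa=28,112$. For $l=0$ only $p$ is present, and $\kappa=72$.

The only negative value is $\kappa=-8$, at $l=2$. It is simple, and its
eigenvector is $(p,q,b)=(-10,-3,6)$, for which $\tau=4pf\ne0$.

\smallskip\noindent\emph{Vector modes of $(k_Y,a)$.} Let $\zeta$ be coexact with
$\lambda=4(l+1)(l+2)$, and let $k_Y=q\,\delta_Y^*\zeta$, $a=b\zeta$. Since
$\delta_Y\delta_Y^*\zeta=\frac12(\lambda-24)\zeta$, the matrix is
\[
\begin{pmatrix}\mu-24&12\\3(\lambda-24)&\mu+36\end{pmatrix},
\]
with determinant $\mu^2+12\mu-36\lambda$. For $l\ge2$ this gives
$\kappa=4(l^2-1)$ and $4(l+2)(l+4)$. For $l=1$ the unknown $q$ is absent, and
$\kappa=60$.

\smallskip\noindent\emph{Transverse trace-free modes of $k_Y$.} Here
$\Delta_Y=\nabla_Y^*\nabla_Y+32$, so $\kappa=\lambda-24\ge8$.

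\smallskip\noindent\emph{The operator $\cM$.} On exact $1$-forms it equals
$\lambda+12\ge28$, and on coexact $2$-forms it equals $\lambda\ge24$. On the span
of $(\zeta,0)$ and $(0,d_Y\zeta)$ its eigenvalues are
$\lambda+6\pm6\sqrt{1+\lambda}$, that is, $4(l^2-1)$ and $4(l+2)(l+4)$. So the
kernel of $\cM$ consists of the pairs $(\zeta,-\frac14d_Y\zeta)$ with $\zeta$
Killing, and all other eigenvalues are at least $12$. These are the values of
$\kappa$ on $1$-forms for $(m,c)$, and on functions for the corresponding block
of $\Box$.

\smallskip\noindent\emph{The components $k_X$ and $A_{(2,1)}$.} The tensor $k_X$
enters no other row and has $\kappa=12+\lambda_l$. The component $A_{(2,1)}$ has
$\kappa\ge16$ on $2$-forms.

\subsection{The roots}
On $p$-forms, the indicial operator of $\Delta_X$ is $(3-p)^2-(s-3)^2$ on the
tangential part and $(4-p)^2-(s-3)^2$ on the normal part. By
Proposition~\ref{lee}, symmetric tensors with $\kappa\ge12$ have no roots with
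$0<\Re s<6$. So only two entries $\Delta_X+\kappa$ of $L^\perp$ have roots in this
strip, and no entry of $\Box$ does.

The first is $\Delta_X-8$ on $E_2$-valued functions, with the simple roots $2,4$.
The kernel at $s=2$ is determined by $\tau$. The second is $\Delta_X$ on
$\mathfrak{so}(5)$-valued $1$-forms, whose tangential part has the simple roots
$1,5$. The kernel at $s=1$ is $(m,c)=(v_3,-\frac14d_Yv_3)$ with $v_3\in V_3$.

On $3$-forms, the indicial operator of $D$ is $(s-3)\hat*$ on the tangential part
and $0$ on the normal part. Hence $\Delta_X+\lambda+6D$, with
$\lambda=\lambda_l\ge16$, has the normal roots $3\pm\sqrt{1+\lambda}$, which lie
outside the strip. On $\Omega^3_+$ its indicial operator is
\[
-(s-3)^2+6i(s-3)+\lambda=\lambda-9-(s-3-3i)^2 .
\]
The roots $3+3i\pm\sqrt{\lambda-9}$ are simple, and they lie in the strip only
for $\lambda=16$. So $\ker I(\theta)=\Omega^3_+\otimes E_1$.

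Finally, the indicial operator of $P$ is $6$ on the normal part and $i(s-3)+6$ on
$\Omega^3_+$, with the simple root $3+6i$. In both cases $\overline{\Omega^3_+}$
carries the conjugate roots. This completes the proof of
Proposition~\ref{roots}.

\begin{thebibliography}{DFGHM}
\bibitem[CDK]{CDK} P.~T. Chru\'sciel, E.~Delay and P.~Klinger,
\emph{Non-singular spacetimes with a negative cosmological constant: III.
Stationary solutions with matter fields}, arXiv:1701.03718.
\bibitem[CDLS]{CDLS} P.~T. Chru\'sciel, E.~Delay, J.~M. Lee and D.~N. Skinner,
\emph{Boundary regularity of conformally compact Einstein metrics},
J. Differential Geom. 69 (2005), 111--136.
\bibitem[CJS]{CJS} E.~Cremmer, B.~Julia and J.~Scherk, \emph{Supergravity theory
in eleven dimensions}, Phys. Lett. B 76 (1978), 409--412.
\bibitem[DFGHM]{DFGHM} O.~DeWolfe, D.~Z. Freedman, S.~S. Gubser, G.~T. Horowitz
and I.~Mitra, \emph{Stability of $AdS_p\times M_q$ compactifications without
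supersymmetry}, arXiv:hep-th/0105047.
\bibitem[FR]{FR} P.~G.~O. Freund and M.~A. Rubin, \emph{Dynamics of dimensional
reduction}, Phys. Lett. B 97 (1980), 233--235.
\bibitem[GL]{GL} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with
prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.
\bibitem[Kan]{Kan} J.~M. Kantor, \emph{Eleven dimensional supergravity on edge
manifolds}, Ph.D. thesis, University of Washington, 2009.
\bibitem[Lee]{Lee} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no.~864.
\bibitem[Maz1]{Maz1} R.~Mazzeo, \emph{Elliptic theory of differential edge
operators I}, Comm. Partial Differential Equations 16 (1991), 1615--1664.
\bibitem[Maz2]{Maz2} R.~Mazzeo, \emph{Unique continuation at infinity and
embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math.
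113 (1991), 25--45.
\bibitem[NVV]{NVV} H.~Nastase, D.~Vaman and P.~van Nieuwenhuizen,
\emph{Consistent nonlinear KK reduction of 11d supergravity on $AdS_7\times S_4$
and self-duality in odd dimensions}, arXiv:hep-th/9905075.
\bibitem[TPN]{TPN} P.~K. Townsend, K.~Pilch and P.~van Nieuwenhuizen,
\emph{Self-duality in odd dimensions}, Phys. Lett. B 136 (1984), 38--42.
\bibitem[vN]{vN} P.~van Nieuwenhuizen, \emph{The complete mass spectrum of $d=11$
supergravity compactified on $S_4$ and a general mass formula for arbitrary
cosets $M_4$}, Classical Quantum Gravity 2 (1985), 1--20.
\bibitem[Zhu]{Zhu} X.~Zhu, \emph{The eleven dimensional supergravity equations on
edge manifolds}, arXiv:1507.02322.
\end{thebibliography}
\end{document}
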